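# Self-extensions of modules over local self-injective algebras with radical fourth power zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tachikawa's second conjecture predicts that a non-projective module over a self-injective algebra has a non-zero self-extension in some positive degree. It was recently disproved. For local algebras with radical cube zero, it has been known since 1984. We prove it for every local self-injective algebra $A$ with radical fourth power zero, commutative or not. If $\dim A\ge 9$, there are self-extensions in infinitely many degrees, and the bound 9 is optimal. We also confirm an expectation of Ringel: each of his special algebras of dimension 6 has a Gorenstein-projective atom, over any algebraically closed field.

*Key words.* Tachikawa conjecture. Auslander–Reiten conjecture. Self-injective algebra. Short local algebra. Complete resolution. Betti numbers. Gorenstein-projective module.

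## 1. Introduction.

Let $k$ be a field and $A$ a finite-dimensional $k$-algebra with radical $J$. We call $A$ *local* if $A/J=k$, and *short* if $J^3=0$. Modules are finitely generated left modules.

The Auslander–Reiten conjecture [AR] asserts that $M$ is projective whenever $\operatorname{Ext}^i(M,M\oplus A)=0$ for all $i\ge1$. Its self-injective case is the second conjecture of Tachikawa [T]. Both are false in general [O1, O2], and both are true for short local algebras. So one wants to know how far beyond the short algebras they remain valid. We settle the next case of Tachikawa's conjecture for local algebras.

**1.1. Theorem.** *Let $A$ be a local self-injective algebra with $J^4=0$, and let $M$ be a non-projective module.*

(a) *We have $\operatorname{Ext}^i(M,M)\neq0$ for some $i\ge1$.*

(b) *If $\dim A\ge9$, then $\operatorname{Ext}^i(M,M)\ne0$ for infinitely many $i$.*

Assertion (b) fails in dimension 8, see 7.2. No grading, Koszul property or finite generation of cohomology is assumed. The class is large: it contains the trivial extension $C\ltimes\operatorname{Hom}_k(C,k)$ of every short local algebra $C$. We do not decide the Auslander–Reiten conjecture for the algebras with $J^4=0$ which are not local or not self-injective.

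**1.2. Earlier work.** For $J^3=0$, assertion (a) is due to Hoshino [H]. The Auslander–Reiten conjecture was proved for commutative short local rings by Huneke, Şega and Vraciu [HSV], for all short local algebras by Ringel and Zhang [RZ, Theorem 1.5], and for all split algebras with $J^3=0$ by Zhang and Zhou [ZZ]. The closest result with $J^3\neq0$ known to us is that of Şega [Se]. She treats commutative standard graded algebras, under the assumption that the algebra is generic Gorenstein of socle degree 3, or that the module is graded and generated in one degree.

Our second result concerns the short algebras themselves. Ringel [R] calls a short local algebra *special* if $\dim J/J^2=3$, $\dim J^2=2$, both socles equal $J^2$, and no left ideal of length 3 is uniform. An *atom* is then a local module of length 3 and Loewy length 2. He constructs reflexive atoms, and expects Gorenstein-projective ones to exist, at least for uncountable $k$.

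**1.3. Theorem.** *Every special algebra over an algebraically closed field has a Gorenstein-projective atom.*

**1.4. Outline.** Over a short algebra, syzygy modules have two layers, and the vanishing of Ext is a bilinear condition on dimension vectors. With three layers there is a correction term $h(i,j)$, which counts maps between linear parts of the complete resolution of $M$ (sections 2 and 3). Linear parts are a standard tool, see [HI]. Here we form them modulo the annihilator of $J^2$.

Section 4 shows that deviations from linearity at the top and at the socle exclude each other. Up to duality, two cases remain. In the first, we bound $h(i,j)$ for $i$ and $j$ at opposite ends of the resolution. This is the main step, and it forces the Betti numbers to be bounded at one end (section 5). In the second, the linear parts are built from finitely many pieces (section 6). Theorem 1.1 is proved in section 7. Section 8 contains the proof of Theorem 1.3 and can be read on its own.

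**1.5. Notation.** In sections 2 to 6, the field $k$ is algebraically closed, $A$ is local and self-injective with $J^4=0$, and $\ell=\dim A$. Except in 3.4, we assume $J^3\ne0$. We write $D=\operatorname{Hom}_k(-,k)$.

Let $M$ be indecomposable and non-projective, with minimal complete resolution
$$\cdots\to F_{n+1}\xrightarrow{d_{n+1}}F_n\xrightarrow{d_n}F_{n-1}\to\cdots,\qquad F_n=A\otimes_k B_n .$$
Put $M_n=\operatorname{Im}d_n$, with $M_0=M$. Then $F_n\to M_n$ is a projective cover and $M_n\subset F_{n-1}$ is an injective envelope. Hence $M_n\subseteq JF_{n-1}$, $\;J^3M_n=0$ and $\operatorname{soc}M_n=\operatorname{soc}F_{n-1}$. Let
$$\beta_n=\dim B_n\ge 1,\qquad s_n=\beta_n+\beta_{n+1}.$$

A map $M_i\to M_j$ factors through a projective module iff it extends to $F_{i-1}$, and in this case its image lies in $JM_j$. The cohomology of $\operatorname{Hom}(F_\bullet,M_j)$ at $F_i$ is the stable Hom space $\underline{\operatorname{Hom}}(M_i,M_j)$. For $i>j$ it equals $\operatorname{Ext}^{i-j}(M,M)$.

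In sections 3 to 6 we fix $r\ge1$ and **assume that $\operatorname{Ext}^i(M,M)=0$ for all $i\ge r$**. Thus
$$\underline{\operatorname{Hom}}(M_i,M_j)=0\quad\text{for } i\ge j+r.\tag{$*$}$$
We have to show that $r\ge2$ and $\ell\le8$.

## 2. The linear part.

**2.1. The ideal $I$.** Both socles of $A$ are one-dimensional, so they equal $J^3$. Choose a linear form $\phi$ with $\phi(J^3)\neq0$. The bilinear form $\phi(ab)$ is non-degenerate, and the two annihilators of an ideal are its two orthogonal spaces. They coincide if the ideal is stable under the Nakayama automorphism.

Let $I$ be the annihilator of $J^2$. It follows that *$I$ and $J^2$ are the annihilators of each other, on either side.* We have
$$J^2\subseteq I\subset J,\qquad IJ+JI\subseteq J^3 .$$
Put $E=J/I$ and $W=J^2/J^3$. Multiplication induces a map $E\otimes E\to W$ and perfect pairings $E\times W\to J^3$ and $W\times E\to J^3$. With $e=\dim E=\dim W$ and $z=\dim I/J^2$, we have
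$$\ell=2+2e+z .$$

**2.2. The maps $\delta_n$.** Reducing the entries of $d_n$ modulo $I$, we obtain linear maps $\delta_n\colon B_n\to E\otimes B_{n-1}$. Together with the multiplication, they yield complexes
$$B_{n+1}\to E\otimes B_n\to W\otimes B_{n-1}\to J^3\otimes B_{n-2}.$$
A subspace $P$ of a tensor product $V\otimes B$ will be called *full* if $(1\otimes g)P\ne0$ for every non-zero linear form $g$ on $B$. We call $\delta_n$ full if its image is full.

**2.3. Defects.** Let $K$ be one of the ideals $J^2$, $I$. Note that $KM_n\subseteq \operatorname{soc}M_n$. The sets of *top defects* and of *socle defects* are
$$T(K)=\{n\in\mathbb Z\mid Kx=0\text{ for some }x\in M_n\setminus JM_n\},$$
$$S(K)=\{n\in\mathbb Z\mid KM_n\ne\operatorname{soc}M_n\}.$$
Clearly $T(I)\subseteq T(J^2)$ and $S(I)\subseteq S(J^2)$.

The $A^{\rm op}$-module $DM$ has the same self-extension spaces as $M$, and $(DM)_n=D(M_{-n})$. Passing to orthogonal subspaces, we see that the set $S(K)$ for $DM$ is $-T(K)$.

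**2.4. Lemma.**

(a) *The map $\delta_n$ is full iff $n\notin S(J^2)$.*

(b) *If $n\notin S(I)$, then $B_{n+1}\to E\otimes B_n\to W\otimes B_{n-1}$ is exact.*

(c) *If $n+1\notin T(I)$, then $E\otimes B_{n+1}\to W\otimes B_n\to J^3\otimes B_{n-1}$ is exact.*

Proof. (a) The subspace $J^2M_n$ of $\operatorname{soc}M_n=J^3\otimes B_{n-1}$ is the image of $W\otimes B_n$. The pairing of $W$ and $E$ is perfect. So for a linear form $g$ on $B_{n-1}$, the map $1\otimes g$ annihilates this image iff $(1\otimes g)\delta_n=0$.

(b) Let $x\in JF_n$ represent an element of the kernel. Then $d_n(x)\in J^3F_{n-1}=IM_n=d_n(IF_n)$. Thus $x\in M_{n+1}+IF_n$. The image of $M_{n+1}$ in $E\otimes B_n$ is $\operatorname{Im}\delta_{n+1}$.

(c) Let $x\in J^2F_n$ represent an element of the kernel. Then $x\in M_{n+1}$ and $Ix=0$. Therefore $x\in JM_{n+1}=d_{n+1}(JF_{n+1})$. $\square$

## 3. A dimension count.

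For $i,j\in\mathbb Z$, let
$$H(i,j)=\{f\in\operatorname{Hom}_k(B_i,B_j)\mid(1\otimes f)(\operatorname{Im}\delta_{i+1})\subseteq\operatorname{Im}\delta_{j+1}\},$$
and let $h(i,j)$ be its dimension. Put $m_j=\dim M_j$, $\;c_j=\dim IM_j$, and
$$\theta(i,j)=h(i-1,j)+h(i,j)-\beta_js_{i-1}-c_js_i+m_j\beta_i .$$

**3.1. Proposition.** *We have $\theta(i,j)=0$ for $i\ge j+r$. If $r=1$, then $\theta(j,j)>0$ for all $j$.*

Proof. Let $N=M_j$, and consider the complex with terms $\operatorname{Hom}(F_i,N)=\operatorname{Hom}_k(B_i,N)$. Let $Z^i$ be the space of cocycles, and let $Y^i$ be the sum of $\operatorname{Hom}_k(B_i,IN)$ and the space of coboundaries. The entries of the differentials lie in $J$, and $JIN=0$. Hence
$$Y^i\subseteq Z^i\cap\operatorname{Hom}_k(B_i,JN).$$

We have $N/JN=B_j$ and $JN/IN=(E\otimes B_j)/\operatorname{Im}\delta_{j+1}$. The coboundary map induces a map
$$\operatorname{Hom}_k(B_{i-1},N/JN)\to\operatorname{Hom}_k(B_i,JN/IN).$$
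Its kernel is $H(i-1,j)$ and its image is $Y^i/\operatorname{Hom}_k(B_i,IN)$. Thus
$$\dim Y^i=c_j\beta_i+\beta_j\beta_{i-1}-h(i-1,j).$$

Let $i+1\ge j+r$. By $(*)$, all elements of $Y^{i+1}$ are coboundaries, so $\dim Z^i=m_j\beta_i-\dim Y^{i+1}$. It follows that
$$\dim Z^i/Y^i=\theta(i,j).$$
For $i\ge j+r$ we have $Z^i=Y^i$. If $r=1$, the formula also applies to $i=j$. The cocycle $F_j\to N$ given by the projective cover is not in $Y^j$. $\square$

**3.2. Corollary.** *Let $\psi(i,j)=s_js_{i-1}+s_{j-1}s_i-\ell\beta_i\beta_j$. For $i>j+r$, we have*
$$0\le h(i-1,j)+h(i,j)+h(i-1,j+1)+h(i,j+1)\le\psi(i,j).$$
*The second inequality is an equality if $j,\,j+1\notin S(I)$.*

Proof. Add the equations $\theta(i,j)=0$ and $\theta(i,j+1)=0$. We have $m_j+m_{j+1}=\ell\beta_j$. Also $c_n\le\beta_{n-1}$, with equality for $n\notin S(I)$. $\square$

**3.3. Corollary.** *If the $\mathbb Z\times\mathbb Z$-matrix $(h(i,j))$ has finite rank, then $r\ge2$.*

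Proof. In this case $(\theta(i,j))$ has finite rank, too. For $r=1$ it would be triangular with non-zero diagonal entries. $\square$

This is a variant of the usual linear independence argument for Euler forms.

**3.4. The case $J^3=0$.** For completeness, we include the short algebras. Here $J^2N=0$, so the proof of 3.1 works with $JN$ in place of $IN$. One has to put $h(i,j)=\beta_i\beta_j$ and $c_j=\dim JM_j=m_j-\beta_j$. As in 3.3, we get $r\ge2$.

The equation $\theta(i,j)=0$ now reads $\beta_j\beta_i=c_j\beta_{i+1}$. In particular $c_j\neq0$. Since $M_j$ is indecomposable of Loewy length 2, we have $JM_j=\operatorname{soc}M_j$, so $c_j=\beta_{j-1}$. Thus $\beta_{i+1}/\beta_i=\beta_j/\beta_{j-1}$ whenever $i\ge j+r$. The positive integers $\beta_n$, $n\in\mathbb Z$, therefore form a geometric progression, which has to be constant. Then $m_j=2\beta_j$ for all $j$, and $\ell=4$.

## 4. Top defects and socle defects.

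**4.1. Lemma.** *Let $(K,K')$ be $(J^2,I)$ or $(I,J^2)$. If $a\in T(K)$ and $b\in S(K')$, then $|a-b|\le r$.*

Proof. Take $x\in M_a\setminus JM_a$ with $Kx=0$. By 2.1, $x\in K'F_{a-1}$. Take $y\in\operatorname{soc}M_b\setminus K'M_b$. There is a homomorphism $M_a\to M_b$ with simple image which sends $x$ to $y$. It does not extend to $F_{a-1}$, since $y\notin K'M_b$. Thus $a<b+r$.

Next, $K'M_b$ is a proper subspace of $J^3\otimes B_{b-1}$. So there is a non-zero linear form $g$ on $B_{b-1}$ such that the epimorphism $\pi=1\otimes g\colon F_{b-1}\to A$ annihilates $K'M_b$. By 2.1, $\pi(M_b)\subseteq K$. Hence $M_{b-1}=F_{b-1}/M_b$ maps onto $A/K$, and therefore onto $Ax$. We obtain a map $M_{b-1}\to M_a$ whose image is not contained in $JM_a$. Thus $b-1<a+r$. $\square$

Let us call $M$ *orderly* if $S(I)$ is bounded below and $S(J^2)$ is bounded above.

**4.2. Proposition.** *At least one of the following holds.*

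(i) *One of the modules $M$, $DM$ is orderly.*

(ii) *The sets $T(I)$ and $S(I)$ are empty, and $S(J^2)$ is not bounded above.*

Proof. If $T(I)$ is not empty, then $S(J^2)$ is finite by 4.1. So is its subset $S(I)$, and $M$ is orderly. If $S(I)$ is not empty, then $T(J^2)$ and $T(I)$ are finite, and $DM$ is orderly by 2.3. If $T(I)$ and $S(I)$ are both empty, then $M$ is orderly or (ii) holds. $\square$

## 5. Orderly modules.

Assume that $M$ is orderly. Choose $w\ge0$ such that all elements of $S(J^2)$ are at most $w$ and all elements of $S(I)$ are at least $-w$. The point of the following bound is that it does not depend on $j$.

**5.1. Lemma.** *For $i\ge w$ and $j<-w$, we have $h(i,j)\le\beta_i\,\beta_{-w}^{\,2}$.*

Proof. Let $t=-w-j$ and $V=E^{\otimes t}$. Iterating the maps $\delta_n$, we get maps $B_{i+t}\to V\otimes B_i$ and $B_{j+t}\to V\otimes B_j$. Let $P$ and $Q$ be their images. Then $\dim Q\le\beta_{-w}$.

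*The subspace $P$ is full.* By 2.4(a), the maps $\delta_{i+1},\dots,\delta_{i+t}$ are full. Given a linear form $g\neq0$ on $B_i$, there is a linear form $\xi$ on $E$ such that $(\xi\otimes g)\delta_{i+1}$ is a non-zero linear form on $B_{i+1}$. After $t$ such steps, we see that $(1\otimes g)P\ne0$.

*Every $f\in H(i,j)$ satisfies $(1\otimes f)P\subseteq Q$.* Put $f_0=f$, and choose $f_1\colon B_{i+1}\to B_{j+1}$ with $\delta_{j+1}f_1=(1\otimes f_0)\delta_{i+1}$. The square
$$\begin{array}{ccc}E\otimes B_{i+1}&\longrightarrow&W\otimes B_i\\ \downarrow{\scriptstyle 1\otimes f_1}&&\downarrow{\scriptstyle 1\otimes f_0}\\ E\otimes B_{j+1}&\longrightarrow&W\otimes B_j\end{array}$$
commutes. So $1\otimes f_1$ sends $\operatorname{Im}\delta_{i+2}$ into the kernel of the lower map. If $j+1<-w$, this kernel is $\operatorname{Im}\delta_{j+2}$ by 2.4(b), and therefore $f_1\in H(i+1,j+1)$. Continuing in this way, we obtain maps $f_0,\dots,f_t$ which commute with the maps $\delta_n$. This proves the claim.

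Let $C\subseteq B_i$ be the intersection of the kernels of all $f\in H(i,j)$. It is already the intersection of at most $\beta_i$ of these kernels. Hence $\overline P=P/(P\cap(V\otimes C))$ embeds into $Q^{\beta_i}$. Every $f\in H(i,j)$ induces a linear map $\overline P\to Q$. Since $P$ is full, this map is zero only for $f=0$. Thus
$$h(i,j)\le\dim\overline P\cdot\dim Q\le\beta_i\,\beta_{-w}^{\,2}.\qquad\square$$

**5.2. Proposition.** *The numbers $\beta_n$ are bounded for $n\ge0$, or they are bounded for $n\le0$.*

Proof. Put $x_n=s_{n-1}/\beta_n$ and $y_n=s_n/\beta_n$. Since $\beta_{n\pm1}\le\ell\beta_n$, these numbers lie in the interval $[1,\ell+1]$. By 3.2,
$$\frac{\psi(i,j)}{\beta_i\beta_j}=x_iy_j+y_ix_j-\ell\ \ge\ 0\qquad\text{for }i>j+r.$$
Consequently, every accumulation point $(x,y)$ of the pairs $(x_n,y_n)$, for $n\to\infty$ or for $n\to-\infty$, satisfies $2xy\ge\ell$.

Suppose that the $\beta_j$ with $j\le0$ are unbounded. Then there is a sequence of indices $j\to-\infty$ along which $\beta_j\to\infty$, $\;\beta_j\ge\beta_{j+1}$, and $(x_j,y_j)$ converges. Its limit $(x,y)$ satisfies $y\le2$.

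Fix $i>w$. By 5.1 and the equality in 3.2, the numbers $\psi(i,j)$ stay bounded as $j\to-\infty$. Dividing by $\beta_i\beta_j$ and passing to the limit, we get
$$x_iy+y_ix=\ell\qquad\text{for all }i>w.\tag{1}$$

Let $(x',y')$ be an accumulation point of the pairs $(x_i,y_i)$ for $i\to\infty$. Then
$$\ell=x'y+y'x\ \ge\ 2\sqrt{xy\,x'y'}\ \ge\ \ell .$$
So $x'y=y'x$ and $x'y'=xy=\ell/2$, which forces $(x',y')=(x,y)$. Therefore $(x_i,y_i)$ converges to $(x,y)$ as $i\to\infty$.

In particular, $\beta_{i+1}/\beta_i$ converges to $y-1\le1$. The $\beta_i$ are positive integers, so this limit is 1. It follows that $x=y=2$ and $\ell=8$. Now (1) reads $\beta_{i-1}+\beta_{i+1}=2\beta_i$. Thus the $\beta_i$ with $i\ge w$ form an arithmetic progression, say with difference $c$. For $j>w$ and $i>j+r$,
$$0\le\psi(i,j)=(2\beta_j+c)(2\beta_i-c)+(2\beta_j-c)(2\beta_i+c)-8\beta_i\beta_j=-2c^2 .$$
Hence $c=0$, and the $\beta_n$ with $n\ge0$ are bounded. $\square$

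**5.3. Corollary.** *We have $\ell\le8$ and $r\ge2$.*

Proof. Consider an end of the resolution at which the $\beta_n$ are bounded, and let $b$ be the largest value taken infinitely often there. Choose $i>j+r$, both sufficiently far out at this end, with $\beta_i=\beta_j=b$. Then $0\le\psi(i,j)\le(8-\ell)b^2$. Thus $\ell\le 8$.

Infinitely many of the modules $M_n$ have the same dimension. Suppose that $r=1$. Then $\operatorname{Ext}^1(M_n,M_n)=0$ for all $n$. By Voigt's lemma [G], a module $X$ with $\operatorname{Ext}^1(X,X)=0$ has an open orbit in the module variety, so there are only finitely many isomorphism classes of such modules in each dimension. Hence $M_i\simeq M_j$ for some $i>j$. This contradicts $(*)$. $\square$

## 6. The remaining case.

We now assume condition (ii) of 4.2. By 2.4, all the complexes in 2.2 are exact at their two inner terms.

Let $a_1,\dots,a_e$ be a basis of $E$, with dual basis $\xi_1,\dots,\xi_e$. Let $U=\bigoplus_{t\ge0}U_t$ be the graded algebra with generators $\xi_p$ in degree 1 and relations
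$$\sum_{p,q}\omega(a_pa_q)\,\xi_q\xi_p=0\qquad(\omega\in DW).$$
Put $B=\bigoplus_nB_n$, with $B_n$ in degree $-n$, and define $\xi_pb$ by $\delta_n(b)=\sum_pa_p\otimes\xi_pb$. Since the sequences in 2.2 are complexes, $B$ is a graded left $U$-module.

Free resolutions of the left and the right $U$-module $k$ begin with
$$U\otimes DW\to U\otimes DE\to U\qquad\text{and}\qquad DW\otimes U\to DE\otimes U\to U,$$
the maps being given by the relations and the generators. Applying $\operatorname{Hom}_U(-,B)$ to the first one, we get $B\to E\otimes B\to W\otimes B$. Applying $-\otimes_UB$ to the second one, we get $E\otimes B\to W\otimes B\to B$. Here we identify $J^3=k$, $\;E=DW$ and $W=DE$ by means of the pairings in 2.1. These are the sequences of 2.4(b) and (c). Thus
$$\operatorname{Ext}^1_U(k,B)=0\qquad\text{and}\qquad\operatorname{Tor}_1^U(k,B)=0 .$$

**6.1. Lemma.** *The algebra $U$ is finite-dimensional and self-injective, and $B$ is a free graded $U$-module.*

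Proof. We argue as in the local criterion of flatness. Let $G=B/U_{\ge1}B$, and let $G_n$ be the image of $B_n$ in $G$. By induction on length, $\operatorname{Tor}_1^U(U/U_{\ge t},B)=0$ for all $t$. Hence $U_{\ge t}\otimes_UB\simeq U_{\ge t}B$, and multiplication induces isomorphisms
$$U_t\otimes G\simeq U_{\ge t}B/U_{\ge t+1}B.\tag{2}$$
Taking degree zero, we get $\sum_{t\ge0}\dim U_t\cdot\dim G_t\le\beta_0$.

We have $G_t\ne0$ iff $\delta_{t+1}$ is not full. By (ii) and 2.4(a), this happens for infinitely many $t\ge0$. So some $U_t$ is zero, and $U$ is finite-dimensional.

Now (2) shows that any homogeneous lifting of $G$ yields an isomorphism $U\otimes G\to B$. As $B\ne0$, it follows that $\operatorname{Ext}^1_U(k,U)=0$. Thus the local algebra $U$ is self-injective. $\square$

Let $d$ be the largest degree with $U_d\ne0$.

**6.2. Corollary.** *We have $r\ge2$.*

Proof. By 6.1, every $\delta_n$ is a direct sum of copies of the $d+2$ maps $U_t\to E\otimes U_{t+1}$ with $-1\le t\le d$. The number $h(i,j)$ depends only on $\delta_{i+1}$ and $\delta_{j+1}$, and it is additive with respect to direct sums in both of them. So the matrix $(h(i,j))$ has rank at most $d+2$, and 3.3 applies. $\square$

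**6.3. Lemma.** *We have $e\le2$.*

Proof. Since a shift of $U$ is a direct summand of $B$, the complexes
$$U_t\to E\otimes U_{t+1}\to W\otimes U_{t+2}\to U_{t+3}$$
are exact at the inner terms. The last map is surjective for $t\ge-2$. The kernel of the first map lies in the socle of $U$, which is $U_d$ by 6.1. So the first map is injective for $t<d$.

Put $v_t=\dim U_t-\dim U_{t-1}$. Counting dimensions, we obtain
$$v_{t+3}=(e-1)v_{t+2}-v_{t+1}\qquad(-2\le t<d),$$
with $v_{-1}=0$ and $v_0=1$. For $e\ge3$, the sequence $v_0,\dots,v_{d+2}$ would be increasing. But $v_{d+1}<0$. $\square$

**6.4. Lemma.** *We have $z\le2$.*

Proof. Let $\alpha_n=\dim\,(M_n\cap IF_{n-1})/JM_n$. The differential $d_n$ induces a map
$$IF_n/J^2F_n\to\operatorname{soc}M_n/J^2M_n ,$$
whose kernel is the image of $M_{n+1}\cap IF_n$. Since $JM_{n+1}\subseteq J^2F_n$, we get
$$z\beta_n\le\alpha_{n+1}+\beta_{n-1}.\tag{3}$$

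Given $i$, there is $j\le i-r$ with $\beta_j\le\beta_{j-1}$, because the $\beta_n$ are positive integers. Let $V$ be a complement of $JM_i$ in $M_i\cap IF_{i-1}$. Every linear map $V\to\operatorname{soc}M_j$ extends to a homomorphism $M_i\to M_j$, and then, by $(*)$, to a homomorphism $F_{i-1}\to M_j$. The homomorphisms $F_{i-1}\to JM_j$ vanish on $V$, since $IJM_j=0$. Therefore $\alpha_i\beta_{j-1}\le\beta_{i-1}\beta_j$, and so $\alpha_i\le\beta_{i-1}$.

Now (3) gives $(z-1)\beta_n\le\beta_{n-1}$ for all $n$. For $z\ge3$, the positive integers $\beta_n$ would be strictly decreasing. $\square$

## 7. Proof of Theorem 1.1.

**7.1.** Hypotheses and conclusions are not affected by a field extension, so let $k$ be algebraically closed. Passing to a direct summand, we may assume that $M$ is indecomposable. Suppose that $\operatorname{Ext}^i(M,M)=0$ for all $i\ge r$. Assertions (a) and (b) say that $r\ge2$ and that $\ell\le8$, respectively.

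For $J^3=0$, see 3.4. For $J^3\ne0$, we use 4.2. In case (i), apply 5.3 to $M$ or to the $A^{\rm op}$-module $DM$. In case (ii), we have $r\ge2$ by 6.2, and $\ell=2+2e+z\le8$ by 6.3 and 6.4. $\square$

**7.2. The bound 9 is optimal.** We use the example of Schulz [Sc]. Let $q\in k$ be non-zero and not a root of unity, and put
$$\Lambda=k\langle x,y\rangle/(x^2,\ y^2,\ xy+qyx),\qquad X=\Lambda/\Lambda(x+y).$$
The right multiplications by $x+q^ny$, for $n\ge0$, form a free resolution of $X$. For $n\ge1$, the element $x+q^ny$ acts with rank 1 on the two-dimensional module $X$. Thus $\operatorname{Ext}^i_\Lambda(X,X)=0$ for $i\ge2$.

The algebra $A=\Lambda\otimes k[t]/(t^2)$ is local and self-injective, with $J^4=0$ and $\dim A=8$. The non-projective module $X\otimes k[t]/(t^2)$ has no self-extensions in degrees $i\ge2$.

**7.3. Remark.** For $A$ self-injective, Müller [M] has shown that $\operatorname{End}(A\oplus M)$ has infinite dominant dimension iff $\operatorname{Ext}^i(M,M)=0$ for all $i\ge1$. Hence the Nakayama conjecture holds for all algebras $\operatorname{End}(A\oplus M)$ with $A$ as in 1.1.

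## 8. Proof of Theorem 1.3.

Let $k$ be algebraically closed, and let $A$ be short and local with $\dim J/J^2=3$ and $\dim J^2=2$. In this section, $E$ is a complement of $J^2$ in $J$.

Call $a\in E$ *regular* if $Ea=J^2=aE$. Then $Aa$ and $aA$ have dimension 3, and each of the equations $ba=0$ and $ac=0$ has exactly one solution in $\mathbb PE$. Let
$$Z(A)=\{(\langle a\rangle,\langle b\rangle)\in\mathbb PE\times\mathbb PE\mid a,b\text{ are regular and }ba=0\}.$$
This is the graph of an injective morphism defined on an open subset of $\mathbb PE$. So *if $Z(A)$ is not empty, it is irreducible and both projections to $\mathbb PE$ are dominant.*

**8.1. Lemma.** *If $A$ is special, then $Z(A)$ is not empty.*

Proof. Ringel has shown that outside finitely many lines in $\mathbb PE$, the element $a$ is regular and $\operatorname{Ext}^1(A/Aa,A)=0$, see [R, 9.3–9.6]. Take such an $a$, and let $0\neq b\in E$ satisfy $ba=0$. The left annihilator of $a$ is $kb+J^2$.

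If $a'\in E$ also satisfies $ba'=0$, there is a homomorphism $Aa\to A$ sending $a$ to $a'$. It extends to $A$, so $a'\in aA\cap E=ka$. Thus the morphism $\langle a\rangle\mapsto\langle b\rangle$ is injective, hence dominant. For general $a$, the element $b$ is therefore regular as well. $\square$

**8.2. Frobenius points.** We need the following theorem of Hrushovski, see [V, Theorem 0.1]. *Let $X$ be an irreducible variety over $\overline{\mathbb F}_q$ which is defined over $\mathbb F_q$, with Frobenius map $\sigma$. Let $Z\subseteq X\times X$ be irreducible and locally closed, with dominant projections. Then for all large $n$ there is a point $x$ with $(x,\sigma^nx)\in Z$.*

The idea of using this theorem to obtain well-defined orbits of rational maps over countable fields is taken from Amerik [A].

**8.3. Construction of the atom.** Let $A$ be special, and fix bases of $E$ and $J^2$. Choose a finitely generated subring $R\subseteq k$ which contains the structure constants, coordinates of one point of $Z(A)$, and the inverses of minors which express the regularity of its two components.

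There is a homomorphism $R\to\overline{\mathbb F}_p$ for some prime $p$. By Chevalley's extension theorem, it extends to a place $\mathcal O\to\overline{\mathbb F}_p$, where $\mathcal O$ is a valuation ring of $k$. This map is surjective, since $k$ is algebraically closed. We obtain a surjective reduction map $\mathbb P^2(k)\to\mathbb P^2(\overline{\mathbb F}_p)$.

The reduced structure constants define an algebra $\overline A$ over $\overline{\mathbb F}_p$. The variety $Z(\overline A)$ is not empty, and it is defined over some finite field $\mathbb F_q$. Choose $x$ and $n$ according to 8.2, and put $x_m=\sigma^{nm}x$. Then $(x_m,x_{m+1})\in Z(\overline A)$ for all $m\in\mathbb Z$.

A point $\langle a\rangle$ which reduces to $x_m$ is regular. By uniqueness, the solution of $ba=0$ reduces to $x_{m+1}$, and the solution of $ac=0$ reduces to $x_{m-1}$. Starting with any lift of $x_0$, we obtain regular elements $a_m\in E$ with $a_{m+1}a_m=0$ for all $m\in\mathbb Z$.

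The right multiplications by the $a_m$ form a complex
$$\cdots\to A\xrightarrow{\ \cdot a_{1}\ }A\xrightarrow{\ \cdot a_0\ }A\xrightarrow{\ \cdot a_{-1}\ }A\to\cdots,$$
and its $A$-dual consists of the left multiplications. All these maps have rank 3 and $\dim A=6$, so both complexes are exact. Thus the atom $Aa_0$ is Gorenstein-projective. $\square$
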